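\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Capa}{\operatorname{Cap}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

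\begin{frontmatter}

\title{Effective Order and Dimension-Free Monotonicity for Scott--Sokal Half-Plane Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scott and Sokal asked when the inverse powers \(P^{-\beta}\) of a homogeneous polynomial with the half-plane property are completely monotone. No positive exponent works in every number of variables. We determine, up to an absolute constant, which of the inequalities of complete monotonicity hold for all such \(P\). The derivative \(\partial^kP^{-\beta}\) has the alternating sign whenever
\[
        \sum_i\min(k_i,\beta)\le c\beta^2,
\]
whatever the degree and the number of variables. If \(\beta\ge1\) and this sum is at least \(1000\beta^2\), the sign fails for some multiaffine quadratic. In particular, the universal exponent for monotonicity of order \(K\) is of order \(\sqrt K\). The positive result covers spanning-tree polynomials of arbitrary treewidth, all half-plane matroids, and all strongly Rayleigh measures.

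The proof expands each derivative as a signed mixture of Gaussians, controls the mixture by choosing contours one at a time, and establishes positivity against Gaussians of small effective dimension.
\end{abstract}

\end{frontmatter}

\section{Introduction and motivation}

Let \(P\) be a nonconstant homogeneous real polynomial in \(n\) variables, positive on \((0,\infty)^n\). Call \(P\) a \emph{half-plane polynomial} if it has no zero with \(\Re x_i>0\) for all \(i\). The basic example is the spanning-tree polynomial \(T_G\) of a connected graph \cite{COSW}. Starting from a positivity theorem of Szeg\H{o} \cite{Szego}, Scott and Sokal \cite{SS} asked for which \(\beta>0\) the inequality
\begin{equation}\label{eq:sign}
        (-1)^{|k|}\partial^kP^{-\beta}\ge0\qquad\text{on }(0,\infty)^n
\end{equation}
holds for every \(k\in\N^n\). They proved that this forces the half-plane property, and they proposed complete monotonicity as a quantitative form of that property.

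The known converses restrict the structure or the size of \(P\). Scott and Sokal treated determinants, quadratic forms and series-parallel graphs. Salazar \cite{Salazar} proved that \(T_G^{-\beta}\) is completely monotone when \(2\beta>\operatorname{tw}(G)-1\). Kozhasov, Micha{\l}ek and Sturmfels \cite{KMS} treated elementary symmetric polynomials at large exponents. For general \(P\), Wei \cite{Wei} recently proved complete monotonicity for \(\beta\ge4096n^2\), settling a conjecture from \cite{MSUZ}. Some restriction is unavoidable, since the elementary symmetric quadratic requires \(\beta\ge(n-2)/2\) \cite[Corollary~1.10]{SS}.

This leaves the question of how much of \eqref{eq:sign} follows from the half-plane property alone. We answer it up to an absolute constant. Define the \emph{effective order} of \(k\) by
\begin{equation}\label{eq:ord}
        \ord_\beta(k)=\sum_{i=1}^n\min(k_i,\beta).
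\end{equation}
For \(\beta\ge1\), Theorems~\ref{thm:main} and~\ref{thm:sharp} give
\begin{align}
 \ord_\beta(k)\le c\beta^2
 &\quad\Longrightarrow\quad\text{\eqref{eq:sign} holds for every half-plane polynomial},\\
 \ord_\beta(k)\ge1000\beta^2
 &\quad\Longrightarrow\quad\text{\eqref{eq:sign} fails for some half-plane quadratic}.
\end{align}
Thus all derivatives of order at most \(c\beta^2\) have the right sign, in any number of variables. By comparison, Wei's theorem, applied to the span of the base point and the directions of differentiation, reaches order about \(\sqrt\beta/64\). No theorem on complete monotonicity in a bounded number of variables can reach beyond order \(O(\beta)\) in this way. Since \(\ord_\beta(k)\le n\beta\), our criterion also contains complete monotonicity for \(\beta\ge n/c\).

The mechanism is as follows. A derivative of order \(K\) tests the inverse Laplace transform of \(P^{-\beta}\), which is a signed distribution, against a product of \(K\) linear forms. At the saddle point each form becomes a factor \((1+t)e^{-t}\), where \(t\) has variance at most \(1/\beta\). Such a factor is almost a positive mixture of Gaussians, and it contributes only \(O(1/\beta)\) to their effective dimension. We show that the distribution is positive on Gaussians of effective dimension at most \(c\beta\), and that all remaining terms in the mixture are exponentially small.

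Section~\ref{sec:formalism} collects the facts about hyperbolic polynomials that we need. Section~\ref{sec:tools} develops the Gaussian tools, and Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:sharp} constructs the quadratic obstruction. Sections~\ref{sec:graphs} and~\ref{sec:rayleigh} apply the results to graphs, matroids and strongly Rayleigh measures. Section~\ref{sec:conclusion} states what remains open.

\section{Formalism}
\label{sec:formalism}

The letters \(c,C\) denote positive absolute constants that may change from line to line. We write \((a)_j=a(a+1)\cdots(a+j-1)\).

\subsection{Hyperbolic polynomials}

\begin{definition}[Hyperbolicity]
A homogeneous real polynomial \(p\) on a finite-dimensional real space \(V\) is \emph{hyperbolic} with respect to \(x\) if \(p(x)>0\) and \(t\mapsto p(tx-z)\) has only real zeros for every \(z\in V\). These zeros are denoted by \(\lambda_j^x(z)\). The component \(\Gamma\) of \(\{p>0\}\) containing \(x\) is the \emph{hyperbolicity cone}.
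\end{definition}

By homogeneity, a half-plane polynomial is hyperbolic and its cone contains \((0,\infty)^n\). We use the following results of G\aa rding \cite{Garding}. The cone \(\Gamma\) is convex, \(p\) is hyperbolic with respect to each \(x\in\Gamma\), and \(p\) has no zeros on \(\Gamma+iV\). A vector lies in \(\overline\Gamma\) exactly when all its \(\lambda_j^x\) are nonnegative. Finally, \(p\) is invariant under translation by \(\overline\Gamma\cap-\overline\Gamma\). We pass to the quotient by this subspace, so that \(\overline\Gamma\) contains no line.

For \(x\in\Gamma\), put
\begin{equation}
 \tau_x(z)=\partial_z\log p(x)=\sum_j\lambda_j^x(z),
 \qquad
 |z|_x^2=-\partial_z^2\log p(x)=\sum_j\lambda_j^x(z)^2 .
\end{equation}
Then \(|\cdot|_x\) is a Euclidean norm, and \(|w|_x\le\tau_x(w)\) for \(w\in\overline\Gamma\). On the tube \(\Re z\in x-\Gamma\) define
\begin{equation}
 \phi_x(z)=\log p(x)-\log p(x-z)-\tau_x(z),
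 \qquad M_x(z)=e^{\beta\phi_x(z)} .
\end{equation}
For real \(z\) we have \(\phi_x(z)=\sum_j(-\log(1-\lambda_j^x(z))-\lambda_j^x(z))\). This function is nonnegative and strictly convex. It tends to infinity at the boundary of \(x-\Gamma\) and at infinity.

\subsection{Moving the base point}

The bound in part (i) below is the one used in \cite{Wei}. The monotonicity behind part (ii) is due to G\"uler \cite{Guler}.

\begin{lemma}[Change of base point]
\label{lem:base}
Let \(x\) and \(x'=x-X\) lie in \(\Gamma\). Put \(\mu_j=1-\lambda_j^x(X)\), with minimum \(\mu_-\) and maximum \(\mu_+\). Let \(\xi\in V\) and \(w\in\overline\Gamma\).
\begin{enumerate}
\item[(i)] We have \(|M_x(i\xi)|\le(1+|\xi|_x^2)^{-\beta/2}\) and
\[
 M_x(X+i\xi)=M_x(X)\,e^{i\beta\partial_\xi\phi_x(X)}M_{x'}(i\xi).
\]
\item[(ii)] We have \(\mu_+^{-1}|\xi|_x\le|\xi|_{x'}\le\mu_-^{-1}|\xi|_x\) and \(\tau_{x'}(w)\ge\mu_+^{-1}\tau_x(w)\).
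\item[(iii)] We have \(|p(x+w+i\xi)|\ge|p(x+i\xi)|\).
\end{enumerate}
\end{lemma}

\begin{proof}
The bound in (i) follows from \(|M_x(i\xi)|=\prod_j(1+\lambda_j^x(\xi)^2)^{-\beta/2}\). The identity follows from \(\partial_\xi\phi_x(X)=\tau_{x'}(\xi)-\tau_x(\xi)\).

Put \(h=\partial_w\log p\). For \(z\in\Gamma+iV\), the polynomial \(s\mapsto p(z+sw)\) has no zeros with \(\Re s\ge0\). Hence \(\Re h(z)\ge0\), which gives (iii). Since \(h\) is homogeneous of degree \(-1\), the real rational function \(t\mapsto h(tx-\xi)\) has nonpositive imaginary part in the upper half-plane. Its partial fraction expansion therefore gives
\begin{equation}
 h(x-s\xi)=\sum_j\frac{c_j}{1-s\lambda_j^x(\xi)},
 \qquad c_j\ge0,\qquad\sum_jc_j=\tau_x(w).
\end{equation}
Taking \(\xi=X\) and \(s=1\) proves the bound for \(\tau_{x'}(w)\). Differentiating twice at \(s=0\) shows that the derivative of \(x\mapsto|\xi|_x^2\) in the direction \(w\) is \(-2\sum_jc_j\lambda_j^x(\xi)^2\le0\). The norm bounds follow because \(\mu_+x-x'\) and \(x'-\mu_-x\) lie in \(\overline\Gamma\).
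\end{proof}

\section{Gaussian and elimination tools}
\label{sec:tools}

\subsection{Positivity in small effective dimension}

The first estimate does not involve the dimension of the space of integration. Its proof treats the integration-by-parts identities as a contraction on moments, as is done for the Schwinger--Dyson equations of matrix models \cite{GMS}.

\begin{proposition}[Gaussian estimate]
\label{prop:gauss}
Let \(x\in\Gamma\), and give a subspace \(L\subseteq V\) the norm \(|\cdot|=|\cdot|_x\). Let \(A\) be a positive semidefinite operator on \(L\), and put
\[
 \Sigma=(\beta+A)^{-1},\qquad D=\beta\tr\Sigma,\qquad
 Z=\int_Le^{-\langle\xi,\Sigma^{-1}\xi\rangle/2}\,d\xi .
\]
If \(1+D\le10^{-12}\beta\), then
\begin{align}
 \frac1Z\int_L(1+|\xi|^2)^{-\beta/4}e^{-\langle\xi,A\xi\rangle/2}\,d\xi&\le3^D,
 \label{eq:envelope}\\
 I:=\frac1Z\int_LM_x(i\xi)\,e^{-\langle\xi,A\xi\rangle/2}\,d\xi&\ge e^{-7(1+D)}.
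 \label{eq:lower}
\end{align}
\end{proposition}

\begin{proof}
\emph{The envelope.} Let \(S\) be a chi-square variable with \(\beta/2\) degrees of freedom, so that \((1+|\xi|^2)^{-\beta/4}=\E e^{-S|\xi|^2/2}\). Let \(\theta_j\in(0,1]\) be the eigenvalues of \(\beta\Sigma\). Since \(1-\theta+\theta s\ge s^\theta\), the left side of \eqref{eq:envelope} equals
\[
 \E\prod_j(1-\theta_j+\theta_jS/\beta)^{-1/2}
 \le\E(S/\beta)^{-D/2}
 \le\Bigl(\frac{2\beta}{\beta/2-D}\Bigr)^{D/2}\le3^D .
\]
The second inequality uses that the digamma function at \(t\ge1\) is at least \(\log(t/2)\).

\emph{Polynomial bounds.} For a homogeneous polynomial \(h\) of degree \(d\), let \(\|h\|\) be its supremum on the unit ball of the complexification of \(L\). Let \(d\ge1\), and let \(z,v\) be unit vectors. Cauchy's estimate for \(\zeta\mapsto h(z+\zeta v)\) on \(|\zeta|=1/d\) gives \(|\nabla h(z)|\le3d\|h\|\). On the circle \(|\zeta|^{-2}=d+d^2|\langle z,v\rangle|^2\) we have \(|z+\zeta v|^2\le1+3/d\), so
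\[
 |\partial_v^2h(z)|\le9\bigl(d+d^2|\langle z,v\rangle|^2\bigr)\|h\| .
\]
Summing over an eigenbasis of \(\Sigma\), we obtain
\begin{equation}\label{eq:laplacian}
 \|\tr(\Sigma\nabla^2h)\|\le9d(D+d)\beta^{-1}\|h\| .
\end{equation}

Write \(\phi_x(i\xi)=-|\xi|^2/2+\psi(\xi)\), and expand \(\psi=\sum_{j\ge3}\psi_j\) in homogeneous polynomials near the origin. By Lemma~\ref{lem:base}(i), \(\Re\phi_x(z)\le\phi_x(\Re z)\le1/4\) for complex \(|z|\le1/2\). Carath\'eodory's coefficient inequality gives \(\|\psi_j\|\le2^{j-1}\). Hence \(|\nabla\psi_j|\le4^j\) on the unit ball.

\emph{The moment inequality.} Let \(\xi\) be a centered Gaussian vector with covariance \(\Sigma\), so that \(I=\E e^{\beta\psi(\xi)}\). Put
\[
 \rho=\bigl((1+D)/\beta\bigr)^{1/3}\le10^{-4},
 \qquad T=3^De^{-\beta\rho^2/128}.
\]
Then \(\beta\rho^2\ge10^4(1+D)\), and so \(T\le e^{-70(1+D)}\). By \eqref{eq:envelope} and Lemma~\ref{lem:base}(i),
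\begin{equation}\label{eq:tail}
 \E|e^{\beta\psi}|\le3^D,
 \qquad
 \E\bigl[|e^{\beta\psi}|\,;\,|\xi|\ge\rho/4\bigr]\le T .
\end{equation}
Choose a smooth cutoff \(0\le\omega\le1\), equal to \(1\) for \(|\xi|\le\rho/4\) and to \(0\) for \(|\xi|\ge\rho/2\), with \(|\nabla\omega|\le8/\rho\). Define
\[
 \Lambda(h)=\E[\omega he^{\beta\psi}],\qquad
 \alpha_d=\rho^{-d}\sup_h|\Lambda(h)|,\qquad\alpha=\sup_{d\ge0}\alpha_d,
\]
where \(h\) ranges over homogeneous polynomials of degree \(d\) with \(\|h\|\le1\). We have \(\alpha_d\le2^{-d}3^D\). Thus \(\alpha\) is finite, and \(\alpha_d\le T\) for \(d>\beta\rho^2/72\).

Euler's identity and Gaussian integration by parts give
\[
 d\,\Lambda(h)=\Lambda\bigl(\tr(\Sigma\nabla^2h)\bigr)
 +\Lambda\bigl(\nabla\psi\cdot\beta\Sigma\nabla h\bigr)
 +\E\bigl[e^{\beta\psi}\,\nabla\omega\cdot\Sigma\nabla h\bigr].
\]
The operator \(\beta\Sigma\) has norm at most one. For \(1\le d\le\beta\rho^2/72\), the bounds \eqref{eq:laplacian} and \eqref{eq:tail} therefore imply
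\[
 \alpha_d\le\frac{9(D+d)}{\beta\rho^2}\,\alpha
 +3\alpha\sum_{j\ge3}4^j\rho^{j-2}+\frac{24}{\beta\rho^2}\,T
 \le\frac\alpha2+T .
\]
Consequently \(\alpha\le\max(|\Lambda(1)|,2T)\).

\emph{Conclusion.} Markov's inequality gives \(\E\omega\ge1-16D/(\beta\rho^2)\ge1/2\). Expanding \(e^{-\beta\psi}\) in homogeneous polynomials, we find
\[
 \frac12\le\Lambda(e^{-\beta\psi})
 \le\alpha\exp\Bigl(\beta\sum_{j\ge3}2^{j-1}\rho^j\Bigr)
 \le\alpha e^{5(1+D)} .
\]
So \(\alpha>2T\), and hence \(|\Lambda(1)|\ge\frac12e^{-5(1+D)}\). Since \(|I-\Lambda(1)|\le T\), we get \(|I|\ge e^{-7(1+D)}\).

The symmetry \(\xi\mapsto-\xi\) shows that \(I\) is real. Replace \((\beta,A)\) by \((s\beta,sA)\), with \(s\ge1\). This does not change \(D\), so \(I\) stays nonzero. After the substitution \(\xi\mapsto\xi/\sqrt s\), dominated convergence shows that \(I\) is continuous in \(s\) and tends to \(1\) as \(s\to\infty\). Thus \(I>0\).
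\end{proof}

\begin{corollary}[Gaussian averages of sections]
\label{cor:gauss}
Let \(U\subseteq V\) have dimension \(N\), where \(1+N\le10^{-12}\beta\). Using the volume determined by \(|\cdot|_x\), put
\begin{equation}
 G_x(z)=\Bigl(\frac\beta{2\pi}\Bigr)^{N/2}\int_UM_x(z+i\xi)\,d\xi .
\end{equation}
For \(z\in iV\) we have \(|G_x(z)|\le3^N\), even with the absolute value inside the integral. Let \(\eta\) be a centered Gaussian vector in \(V\), and put \(\theta=\beta\,\E|\eta|_x^2\). If \(1+N+\theta\le10^{-12}\beta\), then
\begin{equation}
 \E G_x(i\eta)\ge e^{-8(1+N+\theta)} .
\end{equation}
\end{corollary}

\begin{proof}
By translating \(\xi\), we may assume that \(\Im z\) and \(\eta\) are orthogonal to \(U\). The first assertion then follows from \eqref{eq:envelope} with \(L=U\) and \(A=0\). For the second, let \(W\) be the covariance of \(\eta\). Take \(L=U\oplus\operatorname{range}W\) and \(A=0\oplus W^{-1}\). Then \(D\le N+\theta\) and \(\E G_x(i\eta)=I\det(1+\beta W)^{-1/2}\ge Ie^{-\theta/2}\).
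\end{proof}

\subsection{The Gaussian kernel of one derivative}

Put
\begin{equation}
 f(t)=(1+t)e^{-t},\qquad\gamma_u(t)=(2\pi u)^{-1/2}e^{-t^2/(2u)} .
\end{equation}
By a \emph{Gaussian} we mean a function \(g(t)=\gamma_u(t-b)\), identified with its parameters \((b,u)\). For such \(g\), define
\begin{equation}
 \kappa(g)=\frac1{\beta u},
 \qquad
 \widehat g(s)=\sup_tg(t)e^{-st}=(2\pi u)^{-1/2}e^{us^2/2-bs}.
\end{equation}
For \(a\ge-1\) and \(2(1+a)s<\beta\), put
\begin{equation}
 E_a(s)=-\frac\beta2\log\Bigl(1-\frac{2(1+a)s}\beta\Bigr)-s .
\end{equation}
This will bound the cost of moving one contour by \(s\).

\begin{lemma}[Signed Gaussian mixture]
\label{lem:mixture}
For all sufficiently large \(\beta\), there are positive measures \(\nu_+\) and \(\nu_-\), carried by disjoint sets of Gaussians, with the following properties. We write \(\nu=\nu_+-\nu_-\) and \(|\nu|=\nu_++\nu_-\).
\begin{enumerate}
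\item[(a)] We have \(f=\int g\,d\nu(g)\), with absolute convergence in every Schwartz seminorm on \([-2,\infty)\).
\item[(b)] We have \(\int g(0)\,d\nu_+\ge1\) and \(\int\kappa(g)g(0)\,d\nu_+\le C/\beta\).
\item[(c)] We have \(\int\sup_{t\ge-1/4}g(t)\,d\nu_-\le Ce^{-c\beta}\).
\item[(d)] There is a Borel function \(s=s(a,g)\) with \(2(1+a)s<\beta\) such that, for every \(a\ge-1\),
\begin{equation}\label{eq:onestep}
 \int\widehat g(s)\,e^{E_a(s)+\kappa(g)}\,d|\nu|(g)\le1+\frac C\beta .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write \(z=-2t-1\), and define
\[
 f^\sharp(t)=\tfrac12e^{(1-z)/2}(1+|z|)e^{-|z|},\qquad r=f^\sharp-f .
\]
The function \(f^\sharp\) is \(C^2\), and it is bounded together with its first two derivatives. For \(t\ge-1/2\) we have \(r(t)=0\). For \(t<-1/2\),
\[
 r(t)=e^{(1-z)/2}(z\cosh z-\sinh z)\ge0 .
\]
If \(-1\le t\le-1/2\), then \(0\le z\le1\), and \(z\cosh z-\sinh z\le z/e\) by convexity. On this interval, therefore,
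\[
 f^\sharp+1.15\,r\le\tfrac12(1+z)e^{(1-z)/2}\le1 .
\]
Since also \(f\le1\), we have
\begin{equation}\label{eq:slack}
 f^\sharp(t)+1.15\,r(t)\le1\qquad(t\ge-1).
\end{equation}

Differentiate the identity \(\int_0^\infty e^{-\lambda^2v/2}\gamma_v(y)\,dv=\lambda^{-1}e^{-\lambda|y|}\) at \(\lambda=2\), and use \(e^y\gamma_v(y)=e^{v/2}\gamma_v(y-v)\). With \(y=t+1/2\), this gives a tilted form of the classical Gaussian mixture for the Mat\'ern kernel:
\begin{equation}
 f^\sharp(t)=4\sqrt e\int_0^\infty ve^{-3v/2}\gamma_v(t+\tfrac12-v)\,dv .
\end{equation}
Put \(\sigma=500/\beta\). A direct computation gives \(f(t)=e^{\sigma/2}(f*\gamma_\sigma)(t+\sigma)\). Substituting \(f=f^\sharp-r\) on the right yields \(f=\int g\,d\nu\), where
\begin{align*}
 d\nu_+&=4e^{(1+\sigma)/2}ve^{-3v/2}\,dv,
 &(b,u)&=(v-\tfrac12-\sigma,\ v+\sigma),&v&>0,\\
 d\nu_-&=e^{\sigma/2}r(t')\,dt',
 &(b,u)&=(t'-\sigma,\ \sigma),&t'&<-\tfrac12 .
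\end{align*}
For \(\nu_+\), the seminorms of \(g\) grow at most polynomially in \(v\). For \(\nu_-\), the seminorms on \([-2,\infty)\) have Gaussian decay in \(t'\), while \(r(t')\le Ce^{2|t'|}\). This proves (a). The same bound on \(r\) proves (c), because \(b\le-1/2\) under \(\nu_-\). Part (b) follows from \(f(0)=1\) and
\begin{equation}\label{eq:precision}
 \int\kappa(g)u^{-1/2}\,d\nu_+\le\frac C\beta\int_0^\infty v^{-1/2}e^{-3v/2}\,dv\le\frac C\beta .
\end{equation}

To prove (d), first let \(-1\le a\le5\). Put \(\varepsilon=144/\beta\) and
\[
 s(a,g)=\frac{b-a}{u+\varepsilon}.
\]
Since \(b\le u-1/2\) and \(u\ge\sigma\), we have \(s\le1+\beta/1000\). Thus \(2(1+a)s/\beta\le1/2\) for large \(\beta\). The inequality \(-\log(1-y)\le y+y^2\), valid for all \(y\le1/2\), gives \(E_a(s)\le as+\varepsilon s^2/2\). As \(\kappa(g)\le1/500\), the integrand in \eqref{eq:onestep} is at most
\[
 e^{\kappa(g)}\sqrt{1+\varepsilon/u}\;\gamma_{u+\varepsilon}(a-b)
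 \le\bigl(1+75\kappa(g)\bigr)\gamma_{u+\varepsilon}(a-b).
\]
Use \eqref{eq:precision} for \(\nu_+\) and \(1+75\kappa(g)=1.15\) for \(\nu_-\). The integral is then at most
\[
 e^{\sigma/2}\bigl((f^\sharp+1.15\,r)*\gamma_{\sigma+\varepsilon}\bigr)(a+\sigma)+\frac C\beta
 \le f^\sharp(a)+1.15\,r(a)+\frac C\beta .
\]
The last step is Taylor's formula, which applies because \(r\) is \(C^2\) with derivatives of at most exponential growth. Now \eqref{eq:slack} proves (d) for \(a\le5\).

For \(a>5\), put \(s(a,g)=\min(0,s(5,g))\). When \(s\le0\) we have \(E_a(s)\le E_5(s)\). Hence the Gaussians with \(b\le5\) contribute at most \(f(5)+C/\beta<0.05+C/\beta\). For the others, \(s=0\), \(v>5\), and the integrand is at most \(1\). They contribute at most \(4e\int_5^\infty ve^{-3v/2}\,dv<0.05\).
\end{proof}

\subsection{Sequential elimination}

Fix \(x\in\Gamma\), write \(\phi=\phi_x\), and let \(w_1,\ldots,w_K\in\overline\Gamma\) satisfy
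\begin{equation}\label{eq:normalized}
 \beta\tau_x(w_j)=1\qquad(1\le j\le K).
\end{equation}
For \(X\in x-\Gamma\), put
\begin{equation}
 t_j(X)=\beta\,\partial_{w_j}\phi(X),
 \qquad
 R(X)=\beta\bigl(\langle\nabla\phi(X),X\rangle-\phi(X)\bigr).
\end{equation}
With \(\mu_l=1-\lambda_l^x(X)\) as in Lemma~\ref{lem:base}, we have
\begin{equation}\label{eq:rate}
 R(X)=\beta\sum_l\bigl(\log\mu_l+\mu_l^{-1}-1\bigr),
\end{equation}
and every summand is nonnegative. For a tuple of Gaussians \(\bg=(g_1,\ldots,g_K)\), define
\[
 \kappa(\bg)=\sum_j\kappa(g_j),
 \qquad
 \Omega(\bg)=\sup_{X\in x-\Gamma}e^{-R(X)/2}\prod_jg_j(t_j(X)).
\]
The next lemma bounds this supremum inside an integral. Choosing one variable at a time against a convex potential is the device used for regret bounds in sequential prediction \cite{CBL}.

\begin{lemma}[Sequential bound]
\label{lem:sequential}
For all sufficiently large \(\beta\),
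\begin{equation}
 \int e^{\kappa(\bg)}\,\Omega(\bg)\,d|\nu|^{\otimes K}(\bg)\le e^{CK/\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Put \(B(Y)=\frac\beta2\phi(2Y)\), defined for \(x-2Y\in\Gamma\). Let \(w\) be one of the \(w_j\), and put
\[
 a=\partial_wB(Y)=\beta\tau_{x-2Y}(w)-1\ge-1 .
\]
The numbers \(\lambda_l=\lambda_l^{x-2Y}(w)\) are nonnegative and sum to \((1+a)/\beta\). If \(2(1+a)s<\beta\), then \(Y+sw\) lies in the domain of \(B\), and \(\prod_l(1-2s\lambda_l)\ge1-2s\sum_l\lambda_l\). Therefore
\begin{equation}\label{eq:increment}
 B(Y+sw)-B(Y)=-\frac\beta2\sum_l\log(1-2s\lambda_l)-s\le E_a(s).
\end{equation}

Starting from \(Y_0=0\), define
\[
 a_j=\partial_{w_j}B(Y_{j-1}),\qquad s_j=s(a_j,g_j),\qquad Y_j=Y_{j-1}+s_jw_j .
\]
Note that \(a_j\) depends only on \(g_1,\ldots,g_{j-1}\). For every \(X\), convexity gives \(\phi(2Y_K)\ge\phi(X)+\langle\nabla\phi(X),2Y_K-X\rangle\). This says that
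\[
 \sum_js_jt_j(X)\le B(Y_K)+R(X)/2 .
\]
Since \(g_j(t)\le\widehat g_j(s_j)e^{s_jt}\), we obtain from \eqref{eq:increment}
\[
 \Omega(\bg)\le e^{B(Y_K)}\prod_j\widehat g_j(s_j)
 \le\prod_j\widehat g_j(s_j)\,e^{E_{a_j}(s_j)} .
\]
Multiply by \(e^{\kappa(\bg)}\) and integrate over \(g_K,g_{K-1},\ldots,g_1\), in this order. By \eqref{eq:onestep}, each integration contributes a factor of at most \(1+C/\beta\).
\end{proof}

\section{The effective-order theorem}
\label{sec:main}

The proof establishes more than the sign of one derivative. It shows that \(K\) derivatives followed by Laplace inversion along an \(N\)-dimensional subspace give a positive result. We first prove this at a saddle point.

\begin{proposition}[Positivity at the saddle point]
\label{prop:core}
Let \(x\in\Gamma\), let \(w_1,\ldots,w_K\in\overline\Gamma\) satisfy \eqref{eq:normalized}, and let \(U\subseteq V\) have dimension \(N\). Put
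\[
 H(\zeta)=e^{\zeta_1+\cdots+\zeta_K}G_x\Bigl(\sum_j\zeta_jw_j\Bigr),
 \qquad
 \calJ=e^K\,\partial_{\zeta_1}\cdots\partial_{\zeta_K}H(-1,\ldots,-1).
\]
There are absolute constants \(c_0,C_0>0\) such that, if \(\Delta:=1+N+K/\beta\le c_0\beta\), then
\begin{equation}
 e^{-C_0\Delta}\le\calJ\le e^{C_0\Delta}.
\end{equation}
\end{proposition}

\begin{proof}
We take \(c_0\le10^{-13}\) and decrease it when needed. This also makes \(\beta\ge1/c_0\) large. The case \(K=0\) is contained in Corollary~\ref{cor:gauss}, so let \(K\ge1\).

\emph{Step 1: expansion in Gaussians.} Suppose that all \(\Re\zeta_j\le0\), and put \(z=\sum_j\zeta_jw_j\). By \eqref{eq:normalized} and Lemma~\ref{lem:base}(iii),
\[
 \bigl|e^{\sum_j\zeta_j}M_x(z+i\xi)\bigr|
 =\Bigl|\frac{p(x)}{p(x-z-i\xi)}\Bigr|^\beta
 \le|M_x(i\Im z+i\xi)| .
\]
So \(|H|\le3^N\) on the product of the closed left half-planes. By the Paley--Wiener--Schwartz theorem \cite[Section~7.4]{Hormander}, \(H\) is the Laplace transform of a tempered distribution supported in the nonnegative orthant. Translating it, we obtain a tempered distribution \(\calE\), supported in \([-1,\infty)^K\), with
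\[
 \calE\bigl(e^{\sum_j\zeta_j(1+t_j)}\bigr)=H(\zeta)\qquad(\Re\zeta_j<0).
\]
Its Fourier transform is \(\eta\mapsto G_x(i\sum_j\eta_jw_j)\). Write \(\calE(\bg)=\calE(\prod_jg_j(t_j))\). Lemma~\ref{lem:mixture}(a) gives
\begin{equation}\label{eq:expansion}
 \calJ=\calE\Bigl(\prod_jf(t_j)\Bigr)=\int\calE(\bg)\,d\nu^{\otimes K}(\bg).
\end{equation}

\emph{Step 2: one Gaussian term.} Let \(g_j=\gamma_{u_j}(\cdot-b_j)\), and put \(\Theta(\zeta)=\sum_j(u_j\zeta_j^2/2-b_j\zeta_j)\). Fourier inversion gives
\begin{equation}\label{eq:fourier}
 \calE(\bg)=\frac{(\beta/2\pi)^{N/2}}{(2\pi)^K}
 \int_{\R^K}\int_Ue^{\Theta(i\eta)}M_x\Bigl(i\xi+i\sum_j\eta_jw_j\Bigr)\,d\xi\,d\eta .
\end{equation}
The function \(\Theta(s)+\beta\phi(z+\sum_js_jw_j)\) of \((s,z)\in\R^K\times U\) is strictly convex and has compact sublevel sets. Let \((s,z)\) be its minimizer, and set
\[
 X=z+\sum_js_jw_j,\qquad x'=x-X,\qquad t_j=t_j(X),\qquad R=R(X).
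\]
These quantities depend continuously on \(\bg\). The critical-point equations say that \(t_j=b_j-u_js_j\) and that \(\nabla\phi(X)\) vanishes on \(U\). Hence \(\widehat g_j(s_j)=g_j(t_j)e^{-s_jt_j}\) and \(\sum_js_jt_j=R+\beta\phi(X)\). Using also \(\phi\ge0\), we get
\begin{equation}\label{eq:value}
 S(\bg):=e^{\beta\phi(X)}\prod_j\widehat g_j(s_j)=e^{-R}\prod_jg_j(t_j)\ge\prod_jg_j(0).
\end{equation}

In \eqref{eq:fourier}, move \((i\eta,i\xi)\) to \((s+i\eta,z+i\xi)\). The Gaussian factor and Lemma~\ref{lem:base}(i) justify this shift. The linear phases cancel by the critical-point equations, and we are left with
\begin{equation}\label{eq:shifted}
 \calE(\bg)=S(\bg)\,\varpi\,\E G_{x'}\Bigl(i\sum_j\eta_jw_j\Bigr).
\end{equation}
Here the \(\eta_j\) are independent centered Gaussian variables with variances \(1/u_j\), and \(\varpi\) is the ratio of the volumes on \(U\) determined by \(|\cdot|_x\) and \(|\cdot|_{x'}\). By Lemma~\ref{lem:base}(ii), \(\mu_-^N\le\varpi\le\mu_+^N\).

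Formula \eqref{eq:rate} gives \(\mu_+\le e^{1+R/\beta}\). Since \(N\le\beta/4\), Corollary~\ref{cor:gauss} yields
\begin{equation}\label{eq:crude}
 |\calE(\bg)|\le9^N\Upsilon(\bg),
 \qquad
 \Upsilon(\bg):=e^{-3R/4}\prod_jg_j(t_j)\le e^{-R/4}\,\Omega(\bg).
\end{equation}
Together with Lemma~\ref{lem:sequential}, this proves the upper bound for \(\calJ\).

\emph{Step 3: good terms.} Call \(\bg\) \emph{good} if
\[
 R\le\beta/30,\qquad\kappa(\bg)\le10^{-13}\beta,\qquad
 \text{and every \(g_j\) comes from \(\nu_+\)}.
\]
The first condition and \eqref{eq:rate} force \(1/2\le\mu_-\le\mu_+\le4/3\). By Lemma~\ref{lem:base}(ii), that condition alone therefore implies
\begin{equation}\label{eq:near}
 t_j=\beta\tau_{x'}(w_j)-1\ge-\tfrac14,
 \qquad|w_j|_{x'}\le2|w_j|_x\le2/\beta .
\end{equation}
For good \(\bg\), the Gaussian vector in \eqref{eq:shifted} has \(\theta\le4\kappa(\bg)\), so Corollary~\ref{cor:gauss} applies at \(x'\). With \eqref{eq:value}, it gives
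\begin{equation}\label{eq:good}
 \calE(\bg)\ge e^{-32(1+N+\kappa(\bg))}\prod_jg_j(0).
\end{equation}

\emph{Step 4: bad terms.} If \(R>\beta/30\), then \(\Upsilon\le e^{-\beta/120}\Omega\). If \(\kappa(\bg)>10^{-13}\beta\), then \(\Upsilon\le e^{-10^{-13}\beta}e^{\kappa(\bg)}\Omega\). In the remaining case, \(R\le\beta/30\) and some \(g_j\) comes from \(\nu_-\). By \eqref{eq:near}, \(\Upsilon\) is then at most \(\sup_{t\ge-1/4}g_j(t)\) times the function \(\Omega\) of the other \(K-1\) Gaussians. Lemmas~\ref{lem:mixture}(c) and~\ref{lem:sequential} give
\begin{equation}\label{eq:bad}
 \int_{\mathrm{bad}}\Upsilon\,d|\nu|^{\otimes K}
 \le\bigl(e^{-\beta/120}+e^{-10^{-13}\beta}+CKe^{-c\beta}\bigr)e^{CK/\beta}
 \le e^{-c_1\beta}.
\end{equation}
Here \(c_1>0\) is absolute, and the last inequality holds for all sufficiently small \(c_0\).

\emph{Step 5: comparison.} Give the tuples the measure \(\prod_jg_j(0)\,d\nu_+(g_j)\). By Lemma~\ref{lem:mixture}(b) and Markov's inequality, the set \(\{\kappa(\bg)\le2CK/\beta\}\) has measure at least \(1/2\). Since \(\prod_jg_j(0)\le\Upsilon(\bg)\), the bad tuples have measure at most \(e^{-c_1\beta}\le1/4\). Combining \eqref{eq:expansion}, \eqref{eq:crude}, \eqref{eq:good} and \eqref{eq:bad}, we conclude that
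\[
 \calJ\ge\tfrac14e^{-32(1+N+2CK/\beta)}-9^Ne^{-c_1\beta}.
\]
For sufficiently small \(c_0\), the second term is at most half of the first.
\end{proof}

\begin{theorem}[Main theorem: effective order]
\label{thm:main}
There is an absolute constant \(c>0\) with the following property. Let \(P\) be a half-plane polynomial in \(n\) variables, let \(\beta>0\), and let \(k\in\N^n\) satisfy \(\ord_\beta(k)\le c\beta^2\). Then
\[
 (-1)^{|k|}\partial^kP^{-\beta}\ge0\qquad\text{on }(0,\infty)^n .
\]
\end{theorem}

\begin{proof}
We may assume \(k\ne0\) and \(c<1\). The hypothesis then forces \(\beta\ge c^{-1/2}\). Let \(p\) be the polynomial induced by \(P\) on the quotient \(V\) of Section~\ref{sec:formalism}. The coordinate vectors map into \(\overline\Gamma\). We may assume that those with \(k_i>0\) have nonzero images, since otherwise the derivative vanishes.

Fix a point \(x^0\in\Gamma\) at which the sign is to be proved. Let \(U\) be spanned by \(x^0\) and the coordinate directions with \(k_i>\beta\), and put \(N=\dim U\). List the other coordinate directions, with multiplicities \(k_i\), as \(v_1,\ldots,v_K\). For small \(c\),
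\[
 1+N+K/\beta\le2+\ord_\beta(k)/\beta\le(2\sqrt c+c)\beta\le c_0\beta .
\]
Put \(F=(-1)^K\partial_{v_1}\cdots\partial_{v_K}p^{-\beta}\) and \(\Gamma_U=\Gamma\cap U\). Let \(\Gamma_U^*\subseteq U^*\) be the closed dual cone. It suffices to write \(F|_{\Gamma_U}\) as the Laplace transform of a nonnegative function supported in \(\Gamma_U^*\), because the remaining derivatives are taken in directions of \(\overline\Gamma\cap U=\overline{\Gamma_U}\).

For \(y\in U^*\) and \(z\in\Gamma_U\), define
\begin{equation}\label{eq:kernel}
 q(y)=(2\pi)^{-N}\int_Ue^{\langle y,z-i\xi\rangle}F(z-i\xi)\,d\xi .
\end{equation}
Lemma~\ref{lem:base}(i) and Cauchy's estimate give \(F(z-i\xi)=O((1+|\xi|)^{-\beta})\), locally uniformly in \(z\). Thus \(q\) is continuous and independent of \(z\). If \(y\notin\Gamma_U^*\), choose \(z\) with \(\langle y,z\rangle<0\) and dilate it to infinity. Since \(F\) is homogeneous, this gives \(q(y)=0\).

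Now let \(y\) be interior to \(\Gamma_U^*\). Minimize
\[
 \langle y,z\rangle-\beta\log p\Bigl(z-\sum_j\rho_jv_j\Bigr)-\sum_j\log\rho_j
\]
over \(z\in U\) and \(\rho_j>0\), subject to \(x:=z-\sum_j\rho_jv_j\in\Gamma\). On this set \(z\in\Gamma_U\), so \(\langle y,z\rangle\) is bounded below by a positive multiple of \(|z|\). Since \(\overline\Gamma\) contains no line, \(|x|+\sum_j\rho_j=O(|z|)\). The function therefore tends to infinity at infinity and at the boundary, and its minimum is attained. At a minimizer,
\[
 y=\beta\tau_x|_U,\qquad\beta\tau_x(w_j)=1,\qquad\text{where }w_j=\rho_jv_j .
\]
Consequently, for \(\xi\in U\),
\[
 p\Bigl(x-\sum_j\zeta_jw_j-i\xi\Bigr)^{-\beta}
 =p(x)^{-\beta}e^{i\langle y,\xi\rangle}e^{\sum_j\zeta_j}
 M_x\Bigl(\sum_j\zeta_jw_j+i\xi\Bigr).
\]
Apply \(\partial_{\zeta_1}\cdots\partial_{\zeta_K}\) at \(\zeta=(-1,\ldots,-1)\). The left side becomes \(F(z-i\xi)\prod_j\rho_j\). Substitution in \eqref{eq:kernel} shows that \(q(y)\) is a positive multiple of the number \(\calJ\) in Proposition~\ref{prop:core}. Hence \(q(y)>0\).

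The cone \(\Gamma_U^*\) is the closure of its interior, so \(q\ge0\) everywhere. A continuous integrable function with nonnegative Fourier transform has an integrable transform. Fourier inversion in \eqref{eq:kernel} therefore gives \(F(z)=\int_{\Gamma_U^*}e^{-\langle y,z\rangle}q(y)\,dy\) for all \(z\in\Gamma_U\), as required.
\end{proof}

The proof also gives the size of the derivative, in terms of a capacity of the kind introduced by Gurvits \cite{Gurvits}.

\begin{corollary}[Capacity estimate]
\label{cor:capacity}
Let \(z\in\Gamma\), and let \(v_1,\ldots,v_K\in\overline\Gamma\setminus\{0\}\), where \(1\le K\le c\beta^2\). Put
\[
 \Capa=\inf\Bigl\{\frac{p(z-\sum_j\rho_jv_j)^{-\beta}}{\rho_1\cdots\rho_K}:
 \rho_j>0,\ z-\sum_j\rho_jv_j\in\Gamma\Bigr\}.
\]
Then
\[
 e^{-C_0(1+K/\beta)}
 \le\frac{(-1)^K\partial_{v_1}\cdots\partial_{v_K}p^{-\beta}(z)}{e^{-K}\Capa}
 \le e^{C_0(1+K/\beta)} .
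\]
\end{corollary}

\begin{proof}
The infimum is attained, and a minimizer gives \(x\) and \(w_j=\rho_jv_j\) satisfying \eqref{eq:normalized}. The displayed ratio is the number \(\calJ\) for \(U=\{0\}\).
\end{proof}

\section{Sharpness: quadratic forms}
\label{sec:sharp}

Lorentz forms of large rank are known to obstruct complete monotonicity \cite[Theorem~1.9]{SS}. We show that they already violate \eqref{eq:sign} at every multi-index of large effective order.

\begin{theorem}[Quadratic obstruction]
\label{thm:sharp}
Let \(\beta\ge1\), and let \(k\in\N^n\) satisfy \(\ord_\beta(k)\ge1000\beta^2\). Then there is a multiaffine half-plane quadratic \(P\) in \(n\) variables, with nonnegative coefficients, for which \eqref{eq:sign} fails.
\end{theorem}

\begin{proof}
Put \(b=\beta+1/2\), and let \(m\) be the integer in \((2\beta+2,2\beta+3]\). Consider the Lorentz form \(Q(z)=z_0^2-z_1^2-\cdots-z_m^2\), with standard basis \(e_0,\ldots,e_m\) and null vectors \(v_l^\pm=e_0\pm e_l\).

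Define a linear functional \(\calL\) on \(\R[t_1,\ldots,t_m]\) as follows. It vanishes on monomials having an odd exponent, and
\[
 \calL(t^{2j})=\frac{(1/2)_{j_1}\cdots(1/2)_{j_m}}{(b)_{|j|}}\qquad(j\in\N^m).
\]
Expand \(Q^{-\beta}\) in powers of \(z_1^2+\cdots+z_m^2\), and use \((2\beta)_{2d}=4^d(\beta)_d(b)_d\). For \(K=\sum_l(a_l+a_l')\), this gives
\begin{equation}\label{eq:lorentz}
 (-1)^K\prod_l\partial_{v_l^+}^{a_l}\partial_{v_l^-}^{a_l'}\,Q^{-\beta}(e_0)
 =(2\beta)_K\,\calL\Bigl(\prod_l(1+t_l)^{a_l}(1-t_l)^{a_l'}\Bigr).
\end{equation}

Put \(\lambda=4b\) and \(d=\lceil8\lambda\rceil\le49\beta\). Let \(h(t)=\sum_{j\le d}(-\lambda t^2)^j/j!\). We have
\begin{equation}\label{eq:exptail}
 \sum_{j>d}\frac{(2\lambda)^j}{j!}\le2^{-d}e^{4\lambda}<e^{-\lambda}.
\end{equation}
By Vandermonde's identity and the bound \((m/2)_j\le2^j(b)_j\), the number \(\calL(\prod_lh(t_l))\) differs by less than \(e^{-\lambda}\) from
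\[
 \sum_{j\ge0}\frac{(m/2)_j}{(b)_j}\frac{(-\lambda)^j}{j!}
 =e^{-\lambda}\sum_{j\ge0}\frac{(b-m/2)_j}{(b)_j}\frac{\lambda^j}{j!}.
\]
The equality is Kummer's transformation. Since \(-1\le b-m/2<-1/2\), every term of the last sum with \(j\ge1\) is nonpositive, and the term \(j=1\) is less than \(-2\). Thus
\begin{equation}\label{eq:negative}
 \calL\Bigl(\prod_lh(t_l)\Bigr)<0 .
\end{equation}

Comparing \(h\) with \(e^{-\lambda t^2}\) and using \eqref{eq:exptail}, we see that \(h\) has no zeros in the closed unit disc. Also \(h(0)=1\). By a classical observation of G.~G.~Lorentz, \(h\) is then a nonnegative combination of the products \((1+t)^a(1-t)^{a'}\) with \(a+a'=2d\). Indeed, its real linear and quadratic factors are positive multiples of
\begin{align*}
 2(1-t/\zeta)&=(1-1/\zeta)(1+t)+(1+1/\zeta)(1-t),\\
 4|t-\zeta|^2&=|1-\zeta|^2(1+t)^2+2(|\zeta|^2-1)(1-t^2)+|1+\zeta|^2(1-t)^2,
\end{align*}
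with \(|\zeta|>1\). By \eqref{eq:negative}, the derivative \eqref{eq:lorentz} is negative for some \(a_l,a_l'\le2d\le98\beta\).

Each summand of \(\ord_\beta(k)\) is at most \(\beta\), and \(2m\le10\beta\). We can therefore partition the \(n\) indices greedily into \(2m\) groups, each of effective order at least \(98\beta\). Assign the vectors \(v_l^\pm\) to these groups, let \(v_{(i)}\) be the vector assigned to the group of \(i\), and put
\[
 P(x)=Q\Bigl(\sum_ix_iv_{(i)}\Bigr).
\]
This polynomial is multiaffine, has nonnegative coefficients, and involves every variable. It is a half-plane polynomial because the orthant maps into the open Lorentz cone. Some positive point maps to \(e_0\). Hence \eqref{eq:sign} fails for some multi-index \(k'\le k\).

Finally, every derivative of \(P^{-\beta}\) tends to zero when one variable tends to infinity, because \(P\to\infty\) and \(0\le\partial^jP/P\le x^{-j}\). If \eqref{eq:sign} held for \(k\), repeated integration from infinity would give it for \(k'\). This is a contradiction.
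\end{proof}

\begin{corollary}[The universal exponent for order \(K\)]
\label{cor:threshold}
Let \(\beta_K\) be the infimum of the numbers \(\beta_0\) such that \eqref{eq:sign} holds for all \(\beta\ge\beta_0\), all \(|k|\le K\), and all half-plane polynomials in any number of variables. For \(K\ge1000\),
\[
 \sqrt{K/1000}\le\beta_K\le C\sqrt K .
\]
\end{corollary}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:main}, since \(\ord_\beta(k)\le|k|\). For the lower bound, apply Theorem~\ref{thm:sharp} to \(k=(1,\ldots,1)\in\N^K\).
\end{proof}

\section{Application: graphs and matroids}
\label{sec:graphs}

A matroid has the half-plane property if its basis generating polynomial does. This class contains all graphic and uniform matroids \cite{COSW}. It also contains the V\'amos matroid \cite{WagnerWei}, for which no power of the basis polynomial has a definite determinantal representation \cite{Branden}. Szeg\H{o}'s formulation of the problem in terms of Taylor coefficients takes the following form for all of them.

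\begin{corollary}[Szeg\H{o} coefficients]
Let \(P=T_G\) for a connected graph \(G\) with at least two vertices, or let \(P\) be the basis polynomial of a half-plane matroid of positive rank. For every positive vector \(a\), all Taylor coefficients of \(y\mapsto P(a-y)^{-\beta}\) of total degree at most \(c\beta^2\) are nonnegative. Moreover, if \(S\) is a set of at most \(c\beta/2\) elements, then every coefficient whose degree outside \(S\) is at most \(c\beta^2/2\) is nonnegative, whatever its degree in \(S\).
\end{corollary}

\begin{proof}
The coefficient of \(y^k\) is \((-1)^{|k|}\partial^kP^{-\beta}(a)/k!\). In both cases \(\ord_\beta(k)\le c\beta^2\), so Theorem~\ref{thm:main} applies.
\end{proof}

\section{Application: strongly Rayleigh measures}
\label{sec:rayleigh}

A random subset \(\mathbf X\) of a finite set is \emph{strongly Rayleigh} if its generating polynomial \(g(x)=\E\prod_{i\in\mathbf X}x_i\) has no zero with all \(\Im x_i>0\) \cite{BBL}. Put \(\varrho(B)=\mathbb P(B\subseteq\mathbf X)\). Scott and Sokal related complete monotonicity to the Rayleigh inequalities for pairs. Our theorems give correlation inequalities for larger sets, with the optimal order of the exponent.

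\begin{corollary}[Higher Rayleigh inequalities]
Let \(\mathbf X\) be strongly Rayleigh, and let \(S\) be a set of \(K\ge1\) elements. If \(\beta\ge C\sqrt K\), then
\begin{equation}\label{eq:rayleigh}
 \sum_{\mathcal P}(-1)^{K-|\mathcal P|}(\beta)_{|\mathcal P|}
 \prod_{B\in\mathcal P}\varrho(B)\ge0,
\end{equation}
where the sum runs over the set partitions of \(S\). If \(1\le\beta\le\sqrt{K/1000}\), the inequality fails for some strongly Rayleigh measure on two-element subsets of \(S\).
\end{corollary}

\begin{proof}
We have \(g(1-y)=\sum_B(-1)^{|B|}\varrho(B)y^B\). Hence the left side of \eqref{eq:rayleigh} is the coefficient of \(y^S\) in \(g(1-y)^{-\beta}\). The case of constant \(g\) is trivial. Otherwise, the homogenization of \(g\) is a half-plane polynomial \cite[Theorem~4.5]{BBL}, and Theorem~\ref{thm:main} applies. For the last assertion, take \(P\) from Theorem~\ref{thm:sharp} with \(k=(1,\ldots,1)\), let \(a\) be a point where the sign fails, and put \(g(x)=P(a_1x_1,\ldots,a_Kx_K)/P(a)\).
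\end{proof}

\section{Consequences, scope, and limitations}
\label{sec:conclusion}

Theorems~\ref{thm:main} and~\ref{thm:sharp} identify the part of complete monotonicity that the half-plane property forces, up to one absolute factor. A variable differentiated \(k_i\) times costs \(\min(k_i,\beta)\), and the available total is of order \(\beta^2\). One extreme of this rule is monotonicity of order \(c\beta^2\) in any number of variables. The other is complete monotonicity in \(c\beta\) variables.

We have not optimized \(c\), and the proof gives a very small value. The results therefore concern large exponents. They do not classify the Scott--Sokal graph classes \(\calG_\beta=\{G:T_G^{-\beta}\text{ is completely monotone}\}\) for \(1<\beta<3/2\). Nor do they give the exact thresholds conjectured in \cite[Conjecture~1.11]{SS} for elementary symmetric polynomials. Finally, the examples of Section~\ref{sec:sharp} are not graphic, so the admissible effective order for spanning-tree polynomials may be larger than the universal one.

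\end{document}
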